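# Haldane exclusion statistics in chiral bags of arbitrary shape and baryon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the change in Haldane's single particle dimension exactly for a 3+1 dimensional chiral bag with any smooth shape, any $SU(N_f)$ boundary field and any baryon number. It equals minus the baryon charge $Q$ in the bag plus a multiple of the Dirichlet energy of the boundary field. A sharp isoperimetric inequality shows that, without a background gauge field, the second term is nonzero whenever $Q$ is fractional. The proposed identity $g=Q$ therefore fails, and for the hedgehog it is replaced by $g=Q-\frac14\sin^2\theta$. At fixed chiral angle, rational map fields obey Haldane's linear law for every baryon number. We also give the necessary and sufficient condition for $g=Q$, and a 3+1 dimensional bag which satisfies it with fractional $Q$.

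---

Haldane [1] characterised the statistics of identical particles by the rate at which they use up single particle states. If $d_N$ is the number of states open to one particle when $N-1$ others are present, the exclusion parameter $g$ is defined by

$$d_N=d_1-g(N-1).\tag{1}$$

For infinite dimensional Hilbert spaces the count has to be regulated [2]. Bhaduri, Murthy and Shankar [3] applied a regulated count to chiral bags and proposed that $g$ equals the fractional baryon charge $Q$ inside the bag. They derived this for one baryon in Zahed's 1+1 dimensional model [4], and carried it over by analogy to the spherical hedgehog bag in 3+1 dimensions. Higher baryon numbers were left open.

In this letter we carry out the 3+1 dimensional count for an arbitrary bag. For massless quarks confined by a surface $\Sigma$ carrying a chiral field $U$, we show that the dimension changes, relative to the empty bag, by

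$$\Delta d=-Q+\frac{\mathcal E}{64\pi},\qquad \mathcal E=\int_\Sigma \mathrm{tr}_f\,(D_aU)^\dagger D_aU .\tag{2}$$

Here $D_a$ is the tangential derivative, made covariant if a vector field is present, and $\mathrm{tr}_f$ is the flavour trace. We then find the least value of $\mathcal E$ at given $Q$, and use Eq. (2) to treat all baryon numbers.

The charge $Q$ itself has long been understood [5–7]. We rederive it only because we need its convergence and its normalisation in a background field. For the spherical hedgehog, ultraviolet terms related to $\mathcal E$ appear in the Casimir energy and axial flux [8], and the high temperature free energy has also been studied [9]. As far as we know, Eq. (2) and the sharp bound below are new. All counting is per colour, and the meson field is static and classical, as in Ref. [3].

We begin with the regulated count. Let the levels $\epsilon_k$ have occupancies $\nu_k\in\{0,1\}$, which differ from those of the filled negative energy sea in finitely many places. Define

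$$d(\beta)=\sum_k(1-\nu_k)f_k,\qquad Q(\beta)=\sum_k(\nu_k-\tfrac12)f_k,\qquad Z(\beta)=\sum_kf_k,\tag{3}$$

with $f_k=f(\beta|\epsilon_k|)$. Ref. [3] uses $f(x)=e^{-x}$. We allow any $f(x)=\int e^{-ux^2}\mathrm d\mu(u)$, where $\mu$ is a probability measure on $(0,\infty)$ with $\int u^{-3/2}\mathrm d\mu<\infty$. The exponential corresponds to $\mathrm d\mu=(4\pi)^{-1/2}u^{-3/2}e^{-1/4u}\mathrm du$.

The empty bag, denoted by a subscript $0$, has $Q_0(\beta)=0$, as we check below. Since $d=\frac12Z-Q$,

$$d(\beta)-d_0(\beta)=-Q(\beta)+\tfrac12\,[Z(\beta)-Z_0(\beta)].\tag{4}$$

The quantities $\Delta d$ and $Q$ are the limits of $d-d_0$ and $Q(\beta)$ as $\beta\to0$. For one baryon, $g=-\Delta d$. We shall show that for the Gaussian regulator both terms on the right of Eq. (4) are bounded on $0<\beta<\infty$ and converge as $\beta\to0$. Dominated convergence in $u$ then gives the same limits for every allowed $f$.

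In Zahed's model the chiral angle shifts an equally spaced spectrum rigidly. Hence $Z-Z_0\to0$ and $g=Q$, which is the result of Ref. [3]. It is this step that changes in three space dimensions.

Let the bag be a bounded region $\Omega\subset\mathbb R^3$ with smooth boundary $\Sigma$, and let $U:\Sigma\to SU(N_f)$ be smooth, with $N_f\ge2$. We allow a smooth antihermitian flavour vector field $A$, with $D_j=\partial_j+A_j$ and field strength $F$. It acts on flavour matrices by commutators. The usual chiral bag has $A=0$.

Let $n$ be the inward normal, and let $a,b$ label orthonormal tangent directions. The extrinsic curvature is defined by $\partial_an=-L_{ab}e_b$, and $L=L_{aa}$. On $\psi=(\psi_R,\psi_L)$ the Hamiltonian is $H=-i\alpha_jD_j$, with $\alpha_j=\mathrm{diag}(\sigma_j,-\sigma_j)$. The chiral boundary condition is

$$\chi\psi=\psi,\qquad \chi=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\qquad M=i\sigma_nU .\tag{5}$$

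This is the condition of Ref. [3], up to the naming of the chiralities. The hermitian involution $\chi$ anticommutes with $\alpha_n$ and commutes with $\alpha_a$. The problem is therefore elliptic and self-adjoint [10].

The empty bag has $U=1$ and a filled sea. The map $(\psi_R,\psi_L)\mapsto(\psi_L,-\psi_R)$ then preserves Eq. (5) and reverses the sign of $H$, so the spectrum is symmetric. For a zero mode, Green's formula gives $0=\int_\Sigma\psi_R^\dagger\sigma_n\psi_L=i\int_\Sigma|\psi_R|^2$. Such a mode vanishes on $\Sigma$, and hence everywhere by unique continuation. Thus $Q_0(\beta)=0$.

To compute $Z$, write $H^2=-D_jD_j-E$, where $E=\frac i2\varepsilon_{jkl}\sigma_lF_{jk}$ on both chiralities. Put $\Pi_\pm=\frac12(1\pm\chi)$ and $\chi_{:a}=[D_a,\chi]$. The boundary conditions for $H^2$ are $\Pi_-\psi=\Pi_-H\psi=0$. Differentiating the first along $\Sigma$ gives $\Pi_-D_a\psi=\frac12\chi_{:a}\psi$. The second then becomes

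$$\Pi_+(D_n+S)\psi=0,\qquad S=\tfrac12\Pi_+\alpha_n\alpha_a\chi_{:a}\Pi_+ .\tag{6}$$

These are mixed boundary conditions, for which the heat expansion is known [11,12]. For a smooth matrix function $X$, one has $\mathrm{Tr}(Xe^{-tH^2})\sim\sum_ka_k(X)\,t^{(k-3)/2}$. The expansion may be differentiated in $t$, and is uniform in smooth compact families. In flat space,

$$
\begin{aligned}
a_0(X)&=(4\pi)^{-3/2}\int_\Omega\mathrm{tr}\,X,\qquad a_1(X)=\frac1{16\pi}\int_\Sigma\mathrm{tr}\,\chi X,\\
a_2(X)&=(4\pi)^{-3/2}\Big[\int_\Omega\mathrm{tr}\,XE+\int_\Sigma\mathrm{tr}\big(2XS+\tfrac13LX+\tfrac12\chi D_nX\big)\Big],\\
a_3(1)&=\frac1{1536\pi}\int_\Sigma\mathrm{tr}\big[96\chi E+(13\Pi_+-7\Pi_-)L^2+(2\Pi_++10\Pi_-)L_{ab}L_{ab}\\
&\hspace{7em}+96SL+192S^2-12\chi_{:a}\chi_{:a}\big].
\end{aligned}\tag{7}
$$

Let $J_a=U^\dagger D_aU$, which is antihermitian, and let $e=\mathrm{tr}_fJ_a^\dagger J_a$, so that $\mathcal E=\int_\Sigma e$. From Eq. (5),

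$$D_aM=i(\sigma_nD_aU-L_{ab}\sigma_bU),\qquad (D_aM)^\dagger M=-J_a-L_{ab}\sigma_b\sigma_n .$$

The range of $\Pi_+$ consists of the spinors $(\psi_R,M\psi_R)$. On these, $S$ acts through

$$S_R=\tfrac12\sigma_n\sigma_a(D_aM)^\dagger M=-\tfrac12(L+\sigma_n\sigma_aJ_a).\tag{8}$$

Taking traces,

$$\mathrm{tr}\,S=-N_fL,\qquad \mathrm{tr}\,S^2=\tfrac12(N_fL^2+e),\qquad \mathrm{tr}\,\chi_{:a}\chi_{:a}=4N_fL_{ab}L_{ab}+4e.\tag{9}$$

Also $\mathrm{tr}\,\chi=\mathrm{tr}\,E=\mathrm{tr}\,\chi E=0$. Hence $a_0(1)$, $a_1(1)$ and $a_2(1)$ depend on neither $U$ nor $A$. These fields enter the integrand of $a_3(1)$ only through $96e-48e=48e$. Therefore

$$\mathrm{Tr}\,e^{-tH^2}-\mathrm{Tr}\,e^{-tH_0^2}=\frac{\mathcal E}{32\pi}+O(t^{1/2}).\tag{10}$$

The left side is also bounded at large $t$. With $t=\beta^2$, this settles the second term of Eq. (4). It also shows that $\Delta d$ is the same whether or not $A$ is included in the empty bag.

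We next consider the charge. Since $SU(N_f)$ has trivial $\pi_1$ and $\pi_2$, there is a smooth path $U_s$ from $U_0=1$ to $U_1=U$. Extend it to maps $V_s:\overline\Omega\to SU(N_f)$ with $V_0=1$, and put $\lambda=V_s^\dagger\partial_sV_s$. The rotation $\psi_R\to V_s\psi_R$ makes the boundary condition independent of $s$. The derivative of the rotated Hamiltonian, rotated back, is the bounded operator

$$X=\mathrm{diag}(i\sigma_jD_j\lambda,\,0).$$

With $G_s(t)=\mathrm{Tr}(H_se^{-tH_s^2})$ and $K_s(t)=\mathrm{Tr}(Xe^{-tH_s^2})$, we have

$$\partial_sG_s=(1+2t\partial_t)K_s .\tag{11}$$

Now $X$ is traceless and block diagonal, so $a_0(X)=a_1(X)=0$. The operator $1+2t\partial_t$ annihilates the next term, $a_2(X)t^{-1/2}$. Since $G_0=0$, it follows that $G_s(t)$ is bounded as $t\to0$. It decays exponentially at large $t$. Hence

$$\sum_{\epsilon_k\ne0}\mathrm{sgn}(\epsilon_k)\,e^{-\beta^2\epsilon_k^2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}G_s(t+\beta^2)\,\mathrm dt$$

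is bounded and converges as $\beta\to0$. The sum differs from $-2Q(\beta)$ by finitely many terms, so $Q$ exists.

Equations (4) and (10) now prove Eq. (2), for every state and every allowed regulator. Since $\mathcal E$ is the integral of a nonnegative function, *the number of excluded states, $-\Delta d$, never exceeds the charge in the bag, and equals it if and only if $U$ is covariantly constant along the surface.*

To evaluate $Q$, split the last integral, taken at $\beta=0$, at some $t_0>0$. With $\mathrm{sgn}\,0=1$, this gives

$$-2Q\equiv\frac1{\sqrt\pi}\int_0^{t_0}t^{-1/2}G_s\,\mathrm dt+\sum_k\mathrm{sgn}(\epsilon_k)\,\mathrm{erfc}(|\epsilon_k|\sqrt{t_0})\pmod 2 .$$

The sum is smooth in $s$ modulo 2, with derivative $-2\sqrt{t_0/\pi}\,K_s(t_0)$. By Eq. (11), the first term has derivative $\frac2{\sqrt\pi}[\sqrt{t_0}K_s(t_0)-a_2(X)]$. Thus $\partial_sQ=a_2(X)/\sqrt\pi$, apart from integer jumps.

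Only the terms containing $E$ and $S$ contribute to $a_2(X)$. Orient $\Sigma$ as the boundary of $\Omega$, and regard $J$ and $F$ as differential forms. Using $\mathrm{tr}\,XS=\frac12\mathrm{tr}(i\sigma_jD_j\lambda\,S_R)$, Eq. (8) and Stokes' theorem, we find

$$\int_\Omega\mathrm{tr}\,XE=-2\int_\Sigma\mathrm{tr}_f\,\lambda F,\qquad 2\int_\Sigma\mathrm{tr}\,XS=-\int_\Sigma\mathrm{tr}_f\,J\wedge D\lambda=-\int_\Sigma\mathrm{tr}_f\,\lambda\,DJ .$$

Since $DJ=-J\wedge J+U_s^\dagger FU_s-F$, we obtain

$$Q\equiv\Gamma\pmod1,\qquad \Gamma=\frac1{8\pi^2}\int_0^1\mathrm ds\int_\Sigma\mathrm{tr}_f\,\lambda\,(J\wedge J-F-U_s^\dagger FU_s).\tag{12}$$

If the occupied levels are followed continuously along the path, then $Q=\Gamma$ exactly. For $A=0$, Eq. (12) is the Wess–Zumino term

$$\Gamma=\frac1{24\pi^2}\int_\Omega\mathrm{tr}_f(V_1^\dagger\mathrm dV_1)^3 .$$

It adds to the topological charge of the meson cloud to give an integer, in agreement with Refs. [5–7].

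We can now treat every baryon number. Take $N_f=2$, and let $m:\Sigma\to S^2$ be a smooth map of degree $B\ge0$. With $\hat m=\vec m\cdot\vec\tau$, put

$$U=e^{i\theta\hat m},\qquad A|_\Sigma=\tfrac\kappa2\,\hat m\,\mathrm d\hat m ,\tag{13}$$

where $0\le\theta\le\pi$ and $\kappa$ are constants. Extend $A$ smoothly into $\Omega$ in any way, taking $A=0$ if $\kappa=0$. The value $\kappa=0$ is the usual chiral bag. The value $\kappa=1$ puts a Wu–Yang monopole field on the surface.

Let $\varpi$ be the pullback by $m$ of the area form of $S^2$, so that $\int_\Sigma\varpi=4\pi B$. Let $c=(1-\kappa)^2$. From $\mathrm d\hat m\wedge\mathrm d\hat m=2i\hat m\varpi$ we get

$$D\hat m=(1-\kappa)\,\mathrm d\hat m,\qquad F=\tfrac i2(1-c)\,\hat m\varpi,\qquad J\wedge J=-2ic\sin^2\theta\;\hat m\varpi .$$

We use $\theta$ as the path parameter, so that $\lambda=i\hat m$. The integrand in Eq. (12) is then $2(1-c\cos2\theta)\varpi$. Following the occupied levels from the empty bag at $\theta=0$, we find

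$$Q=\frac B\pi(\theta-c\sin\theta\cos\theta),\qquad \mathcal E=2c\sin^2\theta\int_\Sigma|\nabla m|^2 .\tag{14}$$

At $\theta=\pi$ the field $U$ is constant and the bag has $B$ valence quarks. For $\kappa=0$, a meson cloud in which $\theta$ runs up to $\pi$ at infinity carries the remaining charge $B-Q$. The total baryon number is therefore $B$.

The Belavin–Polyakov inequality [13] states that $\int_\Sigma|\nabla m|^2\ge8\pi B$, with equality exactly for holomorphic maps. If $\Sigma$ has the topology of a sphere, such maps exist for every $B$. They are the rational maps used to describe multi-skyrmions [14]. For them, Eqs. (2) and (14) give

$$d_B-d_0=-gB,\qquad g=\frac{\theta-c\sin\theta\cos\theta}{\pi}-\frac c4\sin^2\theta .\tag{15}$$

*At fixed $\theta$ and $\kappa$, Haldane's linear law holds exactly for all baryon numbers, with a parameter independent of the rational map and of the shape of the bag.* For any other map of degree $B$ one has $d_B-d_0\ge-gB$.

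The hedgehog of Ref. [3] is the case $B=1$, $\kappa=0$. The angle used there is $\theta-\pi$; the resulting overall sign of $U$ is removed by $\psi_L\to-\psi_L$. Equation (14) reproduces the charge quoted there, but Eq. (15) gives

$$g=Q-\tfrac14\sin^2\theta .\tag{16}$$

At the magic angle, $Q=\frac12$ while $g=\frac14$. For small $\theta$, $g$ is negative. For $\kappa=1$, on the other hand, the correction vanishes and $g=Q/B=\theta/\pi$. The monopole bag thus realises the 1+1 dimensional result exactly in 3+1 dimensions, for every $B\ge1$.

It remains to ask whether another shape, another boundary field or more flavours could reduce the correction in Eq. (16) when $A=0$. We now prove that they cannot. The argument follows Almgren's strategy [15] of minimising a penalised area and then contradicting a mean curvature inequality. For the latter we use a spherical form of Simon's monotonicity identity [16]. Related arguments in nonpositive curvature appear in Ref. [17].

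Give $SU(N_f)$ the bi-invariant metric $|Y|^2=\frac12\mathrm{tr}_fY^\dagger Y$, in which the standard $SU(2)$ subgroup is a unit three-sphere. Let $\omega=\frac1{12}\mathrm{tr}_f(V^\dagger\mathrm dV)^3$. This closed form has periods in $2\pi^2\mathbb Z$, and $\omega(Y_1,Y_2,Y_3)=-\frac12\langle Y_1,[Y_2,Y_3]\rangle$.

If $Y$ has eigenvalues $iy_j$, then $|y_j-y_k|\le2|Y|$. This has three consequences. First, $|[Y,Y']|\le2|Y||Y'|$, so $|\omega|\le1$ on orthonormal triples, a known fact [18]. Second, the sectional curvature $\frac14|[Y,Y']|^2$ of an orthonormal pair is at most 1.

Third, the injectivity radius is at least $\pi$. Indeed, for $|Y|<\pi$ all differences $y_j-y_k$ are smaller than $2\pi$ in modulus. The exponential map is then nonsingular at $Y$, and $Y$ is a polynomial in $e^Y$. Two such logarithms $Y,Y'$ of the same matrix therefore commute, and the numbers $y_j-y_j'$ lie in $2\pi\mathbb Z$ and sum to zero. Unless they all vanish, two of them differ by at least $4\pi$, which is impossible.

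We work with integral two-cycles $T$, that is, closed oriented rectifiable surfaces with integer multiplicity [19]. Write $\|T\|$ for the area measure and $\mathbf M(T)$ for the total area. The second homology of $SU(N_f)$ vanishes, so $T=\partial C$ for some $C$, and $v(T)=\int_C\omega$ is well defined modulo $2\pi^2$. Define a continuous $2\pi^2$-periodic function $I$ by

$$I(v)=4\pi\sin^2\vartheta,\qquad v=2\pi(\vartheta-\sin\vartheta\cos\vartheta).\tag{17}$$

Wherever $I>0$ it is smooth, with $I'=2\cot\vartheta$. Hence

$$\big(1+\tfrac14I'^2\big)\,I=4\pi .\tag{18}$$

We claim that $\mathbf M(T)\ge I(v(T))$ for every $T$. Suppose not, so that $\mathbf M-I(v)$ has a negative infimum. A minimising sequence has area at most $4\pi$. By the Federer–Fleming compactness and isoperimetric theorems [19], a subsequence converges to a cycle $T$, and its differences from $T$ bound chains of volume tending to zero. Along it $v$ converges and $\mathbf M$ is lower semicontinuous. So $T$ is a minimiser, with $\mathbf M(T)<I(v)$. In particular $I(v)>0$ and $T\ne0$.

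Deform $T$ along a smooth vector field $Y$. The first variation of $v$ is the integral of $\omega(Y,\xi_1,\xi_2)$, where $\xi_1,\xi_2$ is an oriented orthonormal tangent frame. Stationarity therefore gives

$$\int\mathrm{div}_TY\,\mathrm d\|T\|=\int\langle h,Y\rangle\,\mathrm d\|T\|,\qquad h\perp T,\quad|h|\le|I'(v)| .\tag{19}$$

Choose a point at which $T$ has density $\Theta\ge1$; almost every point of $T$ qualifies. Let $r$ be the distance from it, and let $B_\rho$ be the ball $r<\rho$. Take $\rho$ small, with $\|T\|(\partial B_\rho)=0$. Set $Y=\phi(r)\nabla r$, where

$$\phi(r)=\frac{\sin r}{1-\cos\max(r,\rho)}\quad(r<\pi),\qquad\phi(r)=0\quad(r\ge\pi).$$

This field is admissible in Eq. (19) by approximation. The corner at $r=\rho$ can be rounded because that sphere has measure zero. Near $r=\pi$ we cut $\phi$ off on the layer $\pi-2\delta<r<\pi-\delta$. There $\phi=O(\delta)$, so the error is at most a constant times the measure of the layer, which tends to zero.

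For $0<r<\pi$, the Hessian comparison theorem gives $\nabla^2r\ge\cot r$ on directions orthogonal to $\nabla r$. Let $y$ be the squared length of the part of $\nabla r$ normal to $T$. Then

$$\mathrm{div}_TY\ \ge\ \phi'(1-y)+\phi\cot r\,(1+y)=\begin{cases}2\cos r/(1-\cos\rho),&r<\rho,\\ -1+|Y^\perp|^2,&\rho<r<\pi.\end{cases}$$

Outside $B_\rho$ we use $\langle h,Y\rangle\le|Y^\perp|^2+\frac14|h|^2$. Inside it we use $|Y|\le\cot(\rho/2)$. Equation (19) then yields

$$\Big[\frac{2\cos\rho}{1-\cos\rho}-|I'|\cot\frac\rho2\Big]\,\|T\|(B_\rho)\le\big(1+\tfrac14I'^2\big)\,\mathbf M(T).$$

As $\rho\to0$, the left side tends to $4\pi\Theta\ge4\pi$. By Eq. (18) this gives $\mathbf M(T)\ge I(v)$, a contradiction. The claim is proved.

We apply it to the image of $\Sigma$ under $U$. By Eq. (12), this cycle has $v\equiv2\pi^2Q$. Its area is at most $\frac12\int_\Sigma|\nabla U|^2=\mathcal E/4$. Hence $\mathcal E\ge4I(2\pi^2Q)$, and Eq. (2) gives

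$$-\Delta d\ \le\ Q-\tfrac14\sin^2\vartheta_Q\ \le\ Q-\tfrac12\,\mathrm{dist}(Q,\mathbb Z),\tag{20}$$

where $\vartheta_Q-\sin\vartheta_Q\cos\vartheta_Q\equiv\pi Q\pmod\pi$. The second inequality follows because $I$ is concave on $[0,2\pi^2]$, vanishes at the ends and equals $4\pi$ at the midpoint. By Eq. (16), the hedgehog embedded in $SU(N_f)$ attains the first inequality for every $Q$, once enough levels are filled or emptied to fix the integer part.

*Thus no chiral bag with $A=0$, whatever its shape, topology or number of flavours, has $g=Q$ with $Q$ fractional. Among all such bags with a given charge, the hedgehog excludes the largest number of states.*

To summarise, the change in Haldane's dimension in a 3+1 dimensional chiral bag is given exactly by Eq. (2). Only its first term is topological. The second is the change in the total regulated number of levels, which vanishes in 1+1 dimensions. It is finite, independent of the regulator within our class, and invariant under conformal changes of the surface metric. Without a gauge field it obeys the sharp bound (20), and for rational maps it is linear in the baryon number.

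Equations (2) and (20) hold for any smooth boundary field, and hence for whichever one the meson dynamics selects. The linear law (15), however, compares bags at the same $\theta$ and $\kappa$. We have not solved the meson equations, which may make $\theta$ depend on $B$, and the vector field in Eq. (13) is an external one. As in Ref. [3], our statements concern the counting of states and not the thermodynamics of a gas of bags.

Finally, the calculation shows what is needed for $g=Q$ in higher dimensions. Equations (6)–(9) carry over to any odd space dimension $p\ge3$, with the $\sigma_j$ replaced by Clifford matrices of size $w=2^{(p-1)/2}$. The coefficients in Eq. (7) change only by a power of $4\pi$. The $e$-dependent parts of $\mathrm{tr}\,S^2$ and $\mathrm{tr}\,\chi_{:a}\chi_{:a}$ become $we/4$ and $2we$. For the Gaussian regulator this gives

$$Z-Z_0=\frac w{16}(4\pi)^{(1-p)/2}\,\mathcal E\,\beta^{3-p}+O(\beta^{4-p}).$$

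For $p\ge5$, therefore, $g$ and $Q$ cannot both be finite unless $\mathcal E=0$. Coupling to a topological condensate at the boundary, the feature singled out in Ref. [3], is not enough to equate statistics with charge. The condensate must also be covariantly constant along the boundary, which is automatic in one space dimension.
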